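\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\def\sph{\mathbb S^{d-1}}
\def\SS{\mathbb S}
\def\BB{\mathbb B}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\CE{\mathcal E}
\def\CH{\mathcal H}
\def\CN{\mathcal N}
\def\CR{\mathcal R}
\def\CV{\mathcal V}
\def\sN{\mathsf N}
\def\vi{\varphi}
\def\p{\partial}
\def\ii{\mathrm i}
\def\proj{\operatorname{proj}}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title[Approximation of functions and their derivatives]
{Best Approximation of Functions and Their Derivatives on the Unit Sphere and the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the theorems of Dai and Xu that bound the best polynomial approximation of a function on the sphere or the ball by that of its derivatives. The bounds are proved without loss of degree, for $1\le p\le\infty$, and on the ball for every integrable weight $(1-\|x\|^2)^{\mu-1/2}$. We also obtain simultaneous approximation, and determine exactly when the derivatives $(\vi\p_i)^r$ can be used, a question that Dai and Xu left open.
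\end{abstract}

\maketitle

\section{Introduction}

In \cite{DX11}, building on \cite{DX10}, Dai and Xu estimated the error of best approximation of a function on the sphere $\sph$ or the ball $\BB^d$ by the errors for its derivatives, and gave polynomials that approximate the function and these derivatives at once. Their theorem on the ball, for the weight $W_\mu(x)=(1-\|x\|^2)^{\mu-1/2}$, is weaker than its model in one variable in three respects. It compares degree $2n$ with degree $n$, it requires $2\mu$ to be a nonnegative integer, and one of its terms is a derivative of an extension of $f$ to $\BB^{d+1}$. They asked whether, for $\mu>0$, that term can be traded for one that involves only $(\vi\p_i)^rf$, where $\vi(x)=\sqrt{1-\|x\|^2}$.

Later progress relied on explicit orthogonal bases. Pi\~nar and Xu \cite{PX} removed all three defects for $p=2$, using powers of the Laplace and Laplace--Beltrami operators. Li and Xu \cite{LX} found the order of simultaneous approximation of ordinary derivatives for the constant weight and $1<p<\infty$. Figueroa \cite{F} treated first derivatives in weighted $L^2$, and Xu \cite{X18} treated Jacobi weights on an interval. The problem of characterizing best approximation in a weighted Sobolev norm is raised in \cite{X14}.

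Here we prove that, for all $\mu>-1/2$, $1\le p\le\infty$ and $n\ge r$,
\begin{equation}\label{main}
E_n(f)_{p,\mu}\le cn^{-r}\Big[\max_{1\le i<j\le d}E_n(D_{i,j}^rf)_{p,\mu}
+\max_{1\le i\le d}\inf_{Q\in\Pi_{n-r}^d}\|\vi^r(\p_i^rf-Q)\|_{p,\mu}\Big],
\end{equation}
where $D_{i,j}=x_i\p_j-x_j\p_i$. This is one case of a theorem on elliptic systems, which also extends the inequalities of \cite{PX} to every $L^p$. The idea is to lift $f$ to a sphere of large dimension, unrelated to $\mu$. There $W_\mu$ becomes a Muckenhoupt weight, $\vi^r\p_i^r$ becomes a polynomial in the angular derivatives, and a parametrix preserves the degree of polynomials.

The answer to the question of Dai and Xu depends on the parameters. The trade is always possible for $r=1$. For $r\ge2$, let $\kappa=1$ if $r$ is even and $\kappa=2$ if $r$ is odd. Then it is possible if and only if $2\mu+1<\kappa p$, or $p=1$ and $2\mu+1=\kappa$.

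We also show that a single polynomial of degree $n$ approximates $f$ and its derivatives, with errors controlled by the largest of the best approximations to the derivatives of order $r$. This holds in the ordinary weighted Sobolev norm as well. If each derivative is to be compared with its own best approximation, degree $(1+\varepsilon)n$ suffices, and an example shows that degree $n$ does not.

Section 2 collects the tools on the sphere and Section 3 contains the results there. Section 4 recalls what is known on the ball and describes the lifting, and Section 5 contains the results on the ball. Functions may be complex valued. Constants $c$ can change at each occurrence but never depend on $f$ or $n$, and $A\sim B$ means $c^{-1}B\le A\le cB$.

\section{Polynomial approximation on the sphere: Preliminaries}

\subsection{Weighted spaces and spherical harmonics}
Let $d\ge2$, let $\sigma$ be the surface measure on $\sph$ and $\rho$ the geodesic distance. Let $1\le p\le\infty$, $1/p+1/p'=1$, and let $u$ be a weight such that
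\begin{equation}\label{Ap}
\|u\mathbf 1_B\|_p\,\|u^{-1}\mathbf 1_B\|_{p'}\le c\,\sigma(B)\qquad\text{for all spherical caps }B.
\end{equation}
For $p<\infty$ this is Muckenhoupt's condition $u^p\in A_p$. Let $X$ be the space with norm $\|f\|_X=\|uf\|_p$, so that $C(\sph)\subset X\subset L^1$. We write $\Pi_n^d$ for the polynomials of degree at most $n$, $\Pi_n(\sph)$ for their restrictions to the sphere, and $E_n(f)_X$ for the distance from $f$ to $\Pi_n(\sph)$. The following lemma is standard.

\begin{lem}\label{lem:kernel}
Integral operators whose kernels are bounded by $t^{d-1}(1+t\rho(x,y))^{-d}$, $t\ge1$, are bounded on $X$ uniformly in $t$.
\end{lem}

\begin{proof}
Let $M_\delta f(x)$ be the mean of $|f|$ over the cap with center $x$ and radius $\delta$. The operator is dominated by $c\sum_{k\ge0}2^{-k}M_{2^k/t}$. Cover the sphere by caps $B$ of radius $\delta$ whose doubles $2B$ have bounded overlap. On $B$ we have $M_\delta f\le c\,\sigma(2B)^{-1}\|uf\mathbf 1_{2B}\|_p\|u^{-1}\mathbf 1_{2B}\|_{p'}$. Hence $\|u\mathbf 1_BM_\delta f\|_p\le c\|uf\mathbf 1_{2B}\|_p$ by \eqref{Ap}, and $M_\delta$ is bounded uniformly in $\delta$.
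\end{proof}

Let $\proj_k$ be the projection onto the space $\CH_k$ of spherical harmonics of degree $k$, and write $h(\sN)=\sum_kh(k)\proj_k$. Suppose that $h\in C^\infty[0,\infty)$ is constant near $0$ and supported in $[0,2]$. Then the kernel of $h(\sN/n)$ is bounded by $cn^{d-1}(1+n\rho)^{-d}$, where $c$ depends only on $d$ and on bounds for finitely many derivatives of $h$ \cite[Section 2.6]{DXb}. Therefore
\begin{equation}\label{mult}
\|h(\sN/n)f\|_X\le c\|f\|_X.
\end{equation}
Fix $0<\varepsilon\le1$ and a smooth $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[1+\varepsilon,\infty)$. Put $\psi(s)=\eta(s)-\eta(2s)$ and
$$
V_t=\eta(\sN/t),\qquad \psi_t=\psi(\sN/t)=V_t-V_{t/2}.
$$
Since $V_n$ reproduces $\Pi_n(\sph)$, \eqref{mult} gives $\|f-V_nf\|_X\le cE_n(f)_X$.

\subsection{Angular operators}
The operators $D_{i,j}=x_i\p_j-x_j\p_i$, $i\ne j$, are skew-adjoint and preserve each $\CH_k$, and $\Delta_0=\sum_{i<j}D_{i,j}^2$ is the Laplace--Beltrami operator. For $u=1$, \cite[Theorem 3.4]{DX11} states that
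\begin{equation}\label{oldS}
E_{2n}(f)_X\le cn^{-r}\max_{i<j}E_n(D_{i,j}^rf)_X,\qquad
\|D_{i,j}^r(f-V_nf)\|_X\le cE_n(D_{i,j}^rf)_X.
\end{equation}

\begin{defn}
An angular operator of degree $r\ge1$ is a linear combination $A$, with constant coefficients, of products of at most $r$ operators $D_{i,j}$. Its symbol $a(x,\xi)$ is obtained from the products of exactly $r$ factors by substituting $x_i\xi_j-x_j\xi_i$ for $D_{i,j}$. A finite system of angular operators is elliptic if their symbols have no common zero at which $x,\xi\in\RR^d$ are linearly independent.
\end{defn}

The systems $\{D_{i,j}^r\}_{i<j}$, $\{\Delta_0^s\}$ and $\{D_{i,j}\Delta_0^s\}_{i<j}$ are elliptic. Angular operators commute with every $h(\sN)$.

\subsection{Pseudodifferential operators}
Let $\Psi^s$ be the Fr\'echet space of pseudodifferential operators of order $s$ and type $(1,0)$ on $\sph$. We use three classical facts; see \cite{S} and \cite[Chapters II, III, XII]{T}.
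\begin{enumerate}
\item Composition is continuous from $\Psi^s\times\Psi^{s'}$ to $\Psi^{s+s'}$.
\item An elliptic operator in $\Psi^0$ is Fredholm on $L^2$ and its null space consists of smooth functions. If it is invertible, its inverse lies in $\Psi^0$.
\item The operator $\Lambda=1+\sN$ is a classical elliptic operator of order one with principal symbol $\|\xi\|$. The map $h\mapsto h(\Lambda)$ is continuous into $\Psi^s$ from the space of symbols with $|h^{(k)}(\tau)|\le c_k(1+|\tau|)^{s-k}$.
\end{enumerate}
An angular operator of degree $r$ lies in $\Psi^r$ and has principal symbol $\ii^ra(x,\xi)$.

\begin{lem}\label{lem:block}
If $B\in\Psi^s$, $s\in\RR$, then $\|\psi_tBf\|_X\le ct^s\|f\|_X$ for $t\ge1$.
\end{lem}

\begin{proof}
Let $T=t^{-s}\psi_tB$. By (1) and (3), $t^aT$ is bounded in $\Psi^a$ uniformly in $t$, for every real $a$. So the kernel of $T$ is $O(t^{-1})$ away from the diagonal, and in a coordinate chart the symbol $\tau$ of $T$ satisfies
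$$
|\p_\xi^\alpha\tau(x,\xi)|\le c\,t^{-a}(1+\|\xi\|)^{a-|\alpha|}.
$$
Taking $a=|\alpha|$ for $\|\xi\|\le t$ and $a=-d$ for $\|\xi\|>t$ gives $\int_{\RR^{d-1}}|\p_\xi^\alpha\tau|\,d\xi\le ct^{d-1-|\alpha|}$. The cases $|\alpha|=0$ and $|\alpha|=d$ bound the kernel by $ct^{d-1}\min\{1,(t\rho)^{-d}\}$, and Lemma \ref{lem:kernel} applies.
\end{proof}

For $P\in\Pi_n(\sph)$, write $P=V_{1/2}P+\sum_{1\le2^j<2n}\psi_{2^j}P$. The lemma then gives the Bernstein inequality for an angular operator $A$ of degree $s$:
\begin{equation}\label{BernS}
\|AP\|_X\le cn^s\|P\|_X.
\end{equation}

\section{Best and simultaneous approximation on $\sph$}

Let $A_1,\dots,A_K$ be angular operators of degrees $r_1,\dots,r_K$. Let $\CN$ be their common null space in $L^2$, and $\pi$ the orthogonal projection onto $\CN$. Derivatives are taken in the sense of distributions.

\begin{lem}\label{lem:param}
If the system is elliptic, then $\CN$ is a finite dimensional space of polynomials, and there are $B_k\in\Psi^{-r_k}$, commuting with every $\proj_j$, such that $I=\pi+\sum_kB_kA_k$.
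\end{lem}

\begin{proof}
The operator $L=\sum_kA_k^*\Lambda^{-2r_k}A_k\in\Psi^0$ is nonnegative and commutes with every $\proj_j$. It is elliptic, since its principal symbol is $\sum_k|a_k(x,\xi)|^2\|\xi\|^{-2r_k}$. Its null space $\CN$ is therefore finite dimensional and invariant under every $\proj_j$, so it consists of polynomials. Now $L+\pi$ is invertible, and we take $B_k=(L+\pi)^{-1}A_k^*\Lambda^{-2r_k}$.
\end{proof}

For $f\in X$ with all $A_kf\in X$, define $\CE_n(f)=\sum_kn^{-r_k}E_n(A_kf)_X$.

\begin{thm}\label{thm:S}
If the system is elliptic, $n\ge1$ and $\CN\subset\Pi_n(\sph)$, then
\begin{equation}\label{FavS}
E_n(f)_X\le c\,\CE_n(f).
\end{equation}
Furthermore, a best approximation $P\in\Pi_n(\sph)$ to $f$ satisfies
\begin{equation}\label{simS}
\|A(f-P)\|_X\le cn^s\CE_n(f)
\end{equation}
for $A=A_k$, $s=r_k$, and for every angular operator $A$ of degree $s<\min_kr_k$. Conversely, if $u=1$ and \eqref{FavS} holds for all large $n$, then the system is elliptic.
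\end{thm}

\begin{proof}
Let $t_j=2^jn$, so that $f=V_{n/2}f+\sum_{j\ge0}\psi_{t_j}f$ as distributions. For arbitrary $Q_k\in\Pi_n(\sph)$, put
$$
P_0=V_{n/2}f+\psi_n\Big(\pi f+\sum_kB_kQ_k\Big)\in\Pi_n(\sph).
$$
Since $\psi_{t_j}$ annihilates $\Pi_n(\sph)$ for $j\ge1$, Lemma \ref{lem:param} gives
\begin{equation}\label{rep}
f-P_0=\sum_{j\ge0}\sum_k\psi_{t_j}B_k(A_kf-Q_k).
\end{equation}
Let $Q_k$ be a best approximation to $A_kf$. By Lemma \ref{lem:block}, the general term has norm at most $ct_j^{-r_k}E_n(A_kf)_X$. Hence $\|f-P_0\|_X\le c\,\CE_n(f)$, which proves \eqref{FavS}.

For $A=A_k$ we argue as Czipszer and Freud \cite{CF} did on the circle. We have
$$
A_k(f-P)=(I-V_n)A_kf+A_kV_n(f-P),
$$
and \eqref{simS} follows from \eqref{mult}, \eqref{BernS} and \eqref{FavS}. If $s<\min r_k$, apply $A$ to \eqref{rep}. Since $AB_k\in\Psi^{s-r_k}$, the series still converges and gives \eqref{simS} for $P_0$. Then apply \eqref{BernS} to $P-P_0$.

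If the system is not elliptic, all $a_k$ vanish at some orthonormal pair $(v_1,v_2)$. Let $\zeta=v_1+\ii v_2$, $w=\sum_j\zeta_jx_j$ and $f=w^{n+1}$. Taking the $(n+1)$st Fourier coefficient over rotations in the plane of $v_1,v_2$ is a contraction that fixes $f$ and annihilates $\Pi_n(\sph)$. So $E_n(f)_X=\|f\|_p$. On the other hand,
$$
A_kf=(n+1)^{r_k}a_k(x,\zeta)w^{n+1-r_k}+O(n^{r_k-1}|w|^{n+1-r_k}).
$$
On the great circle $|w|=1$, the bivector $x\wedge\zeta$ is a multiple of $v_1\wedge v_2$, so $a_k(x,\zeta)=0$ there. Thus $|a_k(x,\zeta)|\le c(1-|w|^2)^{1/2}$ on the sphere, and evaluating a beta integral gives $\|A_kf\|_p\le cn^{r_k-1/2}\|f\|_p$. This contradicts \eqref{FavS}.
\end{proof}

Only constants are annihilated by all $D_{i,j}^r$. Hence the first part of \eqref{oldS} improves as follows.

\begin{cor}\label{cor:S}
For $r,n\in\NN$, $1\le p\le\infty$ and $u$ satisfying \eqref{Ap},
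$$
E_n(f)_X\le cn^{-r}\max_{1\le i<j\le d}E_n(D_{i,j}^rf)_X.
$$
\end{cor}

\section{Polynomial approximation on $\BB^d$: Preliminaries}

From now on $d\ge1$, $\mu>-1/2$, $1\le p\le\infty$, and
$$
\gamma=(2\mu+1)/p.
$$
We write $\|\cdot\|_{p,\mu}$ for the norm of $L^p(W_\mu)=L^p(\BB^d,W_\mu)$, which is the unweighted $L^\infty$ norm if $p=\infty$. For $p<\infty$, we have $\vi^{-b}\in L^p(W_\mu)$ if and only if $b<\gamma$. For $s\ge0$ let
$$
E_n^{(s)}(f)_{p,\mu}=\inf_{Q\in\Pi_n^d}\|\vi^s(f-Q)\|_{p,\mu},\qquad E_n(f)_{p,\mu}=E_n^{(0)}(f)_{p,\mu}.
$$
Derivatives are distributional derivatives in the open ball. If $d=1$, terms with angular operators on $\BB^d$ are omitted.

\subsection{The theorem of Dai and Xu}
Let $\wt f(x,x_{d+1})=f(x)$. When $2\mu\in\NN_0$, \cite[Theorem 5.3]{DX11} states that
\begin{equation}\label{oldB}
E_{2n}(f)_{p,\mu}\le cn^{-r}\Big[\max_{i<j\le d}E_n(D_{i,j}^rf)_{p,\mu}
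+\max_{i\le d}E_n(D_{i,d+1}^r\wt f)_{L^p(\BB^{d+1},W_{\mu-1/2})}\Big],
\end{equation}
where the last norm is that of $L^p(\SS^d)$ if $\mu=0$. It also states that a linear operator of degree $2n$ is near best for each derivative on the right. For $\mu=0$ the last term is rewritten with $(\vi\p_i)^rf$ in \cite[Corollary 5.5]{DX11}, and the question recalled in the introduction follows \cite[Corollary 5.6]{DX11}.

\subsection{Lifting to a sphere}
For $m\in\NN$, write the points of $\SS^{d+m-1}$ as $(x,x')$ with $x\in\BB^d$ and $\|x'\|=\vi(x)$. As in \cite{DX10,DX11}, the lift of $f$ is $F(x,x')=f(x)$. We have
\begin{equation}\label{int}
\int_{\SS^{d+m-1}}G\,d\sigma=\int_{\BB^d}\int_{\SS^{m-1}}G(x,\vi(x)\omega)\,d\sigma(\omega)\,\vi(x)^{m-2}dx.
\end{equation}
Averaging over $O(m)$, acting on $x'$, maps $\Pi_n(\SS^{d+m-1})$ onto the lifts of $\Pi_n^d$. Consequently, for $\lambda=(m-1)/2$, the projection $\proj_k^\lambda$ onto the space $\CV_k(W_\lambda)$ of orthogonal polynomials of degree $k$ lifts to $\proj_k$. In particular, $V_n^\lambda=\sum_k\eta(k/n)\proj_k^\lambda$ lifts to $V_n$. In \cite{DX10,DX11} one takes $\lambda=\mu$. We keep the two parameters independent.

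\begin{lem}\label{lem:lift}
Let $s\ge0$, and define $X$ on $\SS^{d+m-1}$ by $u=\|x'\|^{\gamma+s-m/p}$. Then, with the same constant $c$,
$$
\|F\|_X=c\|\vi^sf\|_{p,\mu},\qquad E_n(F)_X=cE_n^{(s)}(f)_{p,\mu}.
$$
Moreover, \eqref{Ap} holds if $\gamma+s<m$, or if $p=1$ and $\gamma+s=m$.
\end{lem}

\begin{proof}
The identities follow from \eqref{int} and averaging. Let $b=\gamma+s-m/p$ and let $B$ be a cap of radius $\delta$. If $\|x'\|\ge\delta$ on $B$, then $u$ is comparable to a constant there. Otherwise $\|x'\|\le3\delta$ on $B$. Since $\{x'=0\}$ has codimension $m$,
$$
\|u\mathbf 1_B\|_p\le c\delta^b\sigma(B)^{1/p},\qquad \|u^{-1}\mathbf 1_B\|_{p'}\le c\delta^{-b}\sigma(B)^{1/p'}.
$$
The first bound requires $bp>-m$ ($b\ge0$ if $p=\infty$), which always holds. The second requires $bp'<m$ ($b\le0$ if $p=1$), which is the hypothesis.
\end{proof}

Unless stated otherwise, $X$ now denotes this space with $s=0$.

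\subsection{Ordinary derivatives as angular operators}
Let $m\ge2$. For $1\le a<b\le m$ and $1\le j\le d$, put
$$
z=x'_a+\ii x'_b,\qquad Z_j=Z_j^{a,b}=D_{d+a,j}+\ii D_{d+b,j}=z\p_j-x_j(\p_{d+a}+\ii\p_{d+b}).
$$
The operators $Z_1,\dots,Z_d$ commute and $Z_jz=0$. Hence, for a homogeneous polynomial $q$ of degree $r$,
\begin{equation}\label{Z}
q(Z)F=z^rq(\p)f\qquad\text{on }\{x'\ne0\}.
\end{equation}
By \eqref{int}, $\|z^rg(x)\|_X=c\|\vi^rg\|_{p,\mu}$. Taking $m>\gamma$ in \eqref{BernS}, we recover the Bernstein inequalities
\begin{equation}\label{BernB}
\|\vi^r\p_i^rP\|_{p,\mu}+\|D_{i,j}^rP\|_{p,\mu}\le cn^r\|P\|_{p,\mu},\qquad P\in\Pi_n^d.
\end{equation}
Throughout, $\chi$ is a smooth function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

\begin{lem}\label{lem:remov}
Let $m>\gamma+r$ and let $A$ be an angular operator of degree $r$ on $\SS^{d+m-1}$. If $F,G\in X$ and $AF=G$ on $\{x'\ne0\}$, then $AF=G$ on the whole sphere.
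\end{lem}

\begin{proof}
By H\"older's inequality, $\|x'\|^{-r}F\in L^1$. For smooth $g$, the transpose of $A$ applied to $\chi(\|x'\|/\delta)g$ is bounded by $c\|x'\|^{-r}$, uniformly in $\delta$. Test the equation against this function and let $\delta\to0$.
\end{proof}

\section{Best and simultaneous approximation on $\BB^d$}

Let $q_1,\dots,q_K$ be homogeneous polynomials of positive degree with no common zero in $\RR^d\setminus\{0\}$. Let $A_1,\dots,A_L$ be an elliptic system of angular operators in the variables $x_1,\dots,x_d$.

\begin{lem}\label{lem:ell}
For $m\ge2$ and $r\in\NN$, the system
\begin{equation}\label{sys}
A_l,\qquad q_k(Z^{a,b}),\qquad D_{d+a,d+b}^r\qquad(1\le a<b\le m)
\end{equation}
is elliptic on $\SS^{d+m-1}$. Its null space consists of the lifts of the polynomials annihilated by all $A_l$ and $q_k(\p)$.
\end{lem}

\begin{proof}
Suppose that all symbols vanish at $((x,x'),(\xi,\xi'))$. The first group gives $x\wedge\xi=0$. The third gives $x'=s\omega$ and $\xi'=t\omega$ for a unit vector $\omega$ and real $s,t$. With $v=s\xi-tx$ we have $x'_a\xi_j-x_j\xi'_a=\omega_av_j$. So the symbol of $q_k(Z^{a,b})$ is $(\omega_a+\ii\omega_b)^{\deg q_k}q_k(v)$, and this forces $v=0$. Thus $(x,x')\wedge(\xi,\xi')=0$, which proves ellipticity.

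By Lemma \ref{lem:param} the null space consists of polynomials. The third group makes them $SO(m)$-invariant, hence lifts, and \eqref{Z} completes the proof.
\end{proof}

In particular, the polynomials annihilated by all $A_l$ and $q_k(\p)$ lie in some $\Pi_{n_0}^d$.

\begin{thm}\label{thm:B}
Let $\mu>-1/2$ and $1\le p\le\infty$. Let all $q_k$ and $A_l$ have degree $r$, and let $n\ge\max\{r,n_0\}$. Suppose that $f$, $A_lf$ and $\vi^rq_k(\p)f$ belong to $L^p(W_\mu)$, and put
$$
\CE=\max_lE_n(A_lf)_{p,\mu}+\max_kE_{n-r}^{(r)}(q_k(\p)f)_{p,\mu}.
$$
Then $E_n(f)_{p,\mu}\le cn^{-r}\CE$. Furthermore, a best approximation $P\in\Pi_n^d$ to $f$ satisfies
\begin{align*}
\|A_l(f-P)\|_{p,\mu}+\|\vi^rq_k(\p)(f-P)\|_{p,\mu}&\le c\,\CE,\\
\|\vi^{|\alpha|}\p^\alpha(f-P)\|_{p,\mu}&\le cn^{|\alpha|-r}\CE,\qquad|\alpha|<r.
\end{align*}
\end{thm}

\begin{proof}
Fix $m>\gamma+r$. By Lemma \ref{lem:remov}, the following hold on the whole sphere: \eqref{Z} is valid for each $q_k$, $A_lF$ is the lift of $A_lf$, and $D_{d+a,d+b}^rF=0$. Since $z^r\Pi_{n-r}^d\subset\Pi_n(\SS^{d+m-1})$,
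$$
E_n(q_k(Z)F)_X\le cE_{n-r}^{(r)}(q_k(\p)f)_{p,\mu}.
$$
Hence $\CE_n(F)\le cn^{-r}\CE$ for the system \eqref{sys}. By Lemma \ref{lem:lift}, $u$ satisfies \eqref{Ap} and the lift of $P$ is a best approximation to $F$. Now apply Theorem \ref{thm:S}, taking $A=A_l$, $q_k(Z)$ and $Z^\alpha$ in \eqref{simS}.
\end{proof}

\begin{cor}\label{cor:B}
Let $\mu>-1/2$, $1\le p\le\infty$ and $n\ge r\ge1$. Whenever $f\in L^p(W_\mu)$ and the right-hand side is finite, \eqref{main} holds, and so do
\begin{align*}
E_n(f)_{p,\mu}&\le cn^{-r}\big[E_n(\Delta_0^sf)_{p,\mu}+E_{n-r}^{(r)}(\Delta^sf)_{p,\mu}\big],&&r=2s,\\
E_n(f)_{p,\mu}&\le cn^{-r}\big[\max_{i<j}E_n(D_{i,j}\Delta_0^sf)_{p,\mu}+\max_iE_{n-r}^{(r)}(\p_i\Delta^sf)_{p,\mu}\big],&&r=2s+1.
\end{align*}
\end{cor}

\begin{proof}
In each case, a polynomial annihilated by the angular operators is radial. If the other operators annihilate it too, its degree is less than $r$. So Theorem \ref{thm:B} applies with $n_0=r$.
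\end{proof}

For $p=2$ the last two inequalities are the main theorems of \cite{PX}. Theorem \ref{thm:B} also shows that the bracket in \eqref{main} is equivalent to the distance from $f$ to $\Pi_n^d$ in the Sobolev norm of \cite{DX11},
$$
\|f\|_{p,\mu}+\sum_{i<j}\|D_{i,j}^rf\|_{p,\mu}+\sum_i\|\vi^r\p_i^rf\|_{p,\mu}.
$$
The lower bound for this distance holds because $D_{i,j}^r\Pi_n^d\subset\Pi_n^d$ and $\p_i^r\Pi_n^d\subset\Pi_{n-r}^d$. Next we compare \eqref{main} with \eqref{oldB}.

\begin{prop}\label{prop:comp}
For $\mu>0$, $f\in C^r(\BB^d)$ and $n\ge r$,
$$
E_{n-r}^{(r)}(\p_i^rf)_{p,\mu}\le cE_n(D_{i,d+1}^r\wt f)_{L^p(\BB^{d+1},W_{\mu-1/2})}.
$$
Hence \eqref{oldB} holds for every $\mu>0$, with $E_n$ in place of $E_{2n}$.
\end{prop}

\begin{proof}
Let $C_r$ be the orthogonal polynomial of degree $r$ for the measure $d\nu=(1-t^2)^{\mu-1}dt$ on $[-1,1]$, normalized by $\int t^rC_r\,d\nu=1$. Define
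$$
JG(x)=\int G(x,\vi(x)t)\,C_r(t)\,d\nu(t).
$$
The substitution $x_{d+1}=\vi(x)t$ turns the measure $W_{\mu-1/2}\,dx_{d+1}$ into $W_\mu(x)\,d\nu$. So $J$ is bounded from $L^p(\BB^{d+1},W_{\mu-1/2})$ to $L^p(W_\mu)$.

We have $J(x_{d+1}^kg(x))=c_k\vi^kg$, where $c_r=1$, and $c_k=0$ unless $k-r$ is even and nonnegative. Hence $J\Pi_n^{d+1}\subset\vi^r\Pi_{n-r}^d$. Finally, $D_{i,d+1}^r\wt f$ is a polynomial in $x_{d+1}$ with leading term $(-x_{d+1})^r\p_i^rf$, so $JD_{i,d+1}^r\wt f=(-\vi)^r\p_i^rf$.
\end{proof}

The second half of the theorem of Dai and Xu also extends to all $\mu$. The proof uses the commutation relation of \cite{LX,PX}.

\begin{thm}\label{thm:lin}
Let $m\in\NN$, $\lambda=(m-1)/2\ge\mu$ and $f\in L^p(W_\mu)$. The polynomial $V_n^\lambda f$ has degree at most $(1+\varepsilon)n$ and satisfies
\begin{align}
\|\vi^s\p^\alpha(f-V_n^\lambda f)\|_{p,\mu}&\le cE_{n-|\alpha|}^{(s)}(\p^\alpha f)_{p,\mu},\qquad0\le s\le|\alpha|\le n,\label{lin1}\\
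\|A(f-V_n^\lambda f)\|_{p,\mu}&\le cE_n(Af)_{p,\mu}\label{lin2}
\end{align}
for every angular operator $A$, whenever the right-hand side is finite. If $\mu>0$ and $f\in C^r(\BB^d)$, then also
$$
\|D_{i,d+1}^r(\wt f-\wt{V_n^\lambda f})\|_{L^p(\BB^{d+1},W_{\mu-1/2})}\le cE_n(D_{i,d+1}^r\wt f)_{L^p(\BB^{d+1},W_{\mu-1/2})}.
$$
\end{thm}

\begin{proof}
Let $H=\sum_k\eta((k+|\alpha|)/n)\proj_k^{\lambda+|\alpha|}$, which reproduces $\Pi_{n-|\alpha|}^d$. Since $\gamma\le m/p$, Lemma \ref{lem:lift} gives \eqref{Ap} with $m+2|\alpha|$ in place of $m$. By \eqref{mult}, $H$ is bounded in the norm $\|\vi^s\cdot\|_{p,\mu}$ uniformly in $n>|\alpha|$. For $n=|\alpha|$ it is a fixed operator of finite rank. The inclusion $X\subset L^1$ gives $f\in L^1(W_\lambda)$ and $\p^\alpha f\in L^1(W_{\lambda+|\alpha|})$.

If $Q\in\CV_k(W_{\lambda+|\alpha|})$, then $W_\lambda^{-1}\p^\alpha(QW_{\lambda+|\alpha|})\in\CV_{k+|\alpha|}(W_\lambda)$. Integration by parts therefore gives
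$$
\proj_k^{\lambda+|\alpha|}\p^\alpha f=\p^\alpha\proj_{k+|\alpha|}^\lambda f.
$$
It is justified by the bound $|\p^\alpha(\chi(\vi/\delta)QW_{\lambda+|\alpha|})|\le cW_\lambda$, which is uniform in $\delta$. Thus $\p^\alpha(f-V_n^\lambda f)=(I-H)\p^\alpha f$, and \eqref{lin1} follows.

Since $A$ commutes with $V_n^\lambda$, \eqref{lin2} follows from the case $\alpha=0$. The last assertion is \eqref{lin2} on $\BB^{d+1}$, because $\wt{V_n^\lambda f}$ and $V_n^{\lambda-1/2}\wt f$ both lift to $V_nF$.
\end{proof}

We now consider the ordinary Sobolev norm $\sum_{|\alpha|\le r}\|\p^\alpha f\|_{p,\mu}$.

\begin{thm}\label{thm:ord}
Let $\mu>-1/2$, $1\le p\le\infty$, $n\ge r$, and $\p^\alpha f\in L^p(W_\mu)$ for $|\alpha|\le r$. There is $P\in\Pi_n^d$ such that
$$
\|\p^\alpha(f-P)\|_{p,\mu}\le cn^{|\alpha|-r}\max_{|\beta|=r}E_{n-r}(\p^\beta f)_{p,\mu},\qquad|\alpha|\le r.
$$
Consequently,
$$
\inf_{P\in\Pi_n^d}\sum_{|\alpha|\le r}\|\p^\alpha(f-P)\|_{p,\mu}\sim\max_{|\beta|=r}E_{n-r}(\p^\beta f)_{p,\mu}.
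$$
\end{thm}

\begin{proof}
We omit the subscripts $p,\mu$. Let $\CR=\sum_ix_i\p_i$. We claim that
\begin{equation}\label{res}
n\|q\|+\|\p_iq\|\le c\|(\CR+a)q\|,\qquad q\in\Pi_{2n}^d,\quad n-r<a\le n,\quad a\in\NN.
\end{equation}
Since $\CR+a$ is injective on polynomials, we may assume that $n$ is large. With $h=(\CR+a)q$ we have $q(x)=\int_0^1h(sx)s^{a-1}ds$. This integral operator has norm at most $1/a$ on $L^\infty$. Its norm on $L^1(W_\mu)$ is at most $c/n$, because
$$
\int_{\|y\|}^1s^{a-1-d}W_\mu(y/s)\,ds\le\frac{c}{a-d}W_\mu(y).
$$
For $\mu\ge1/2$ this follows from $W_\mu(y/s)\le W_\mu(y)$. For $\mu<1/2$, use $W_\mu(y/s)\le(s-\|y\|)^{\mu-1/2}$ and Chebyshev's inequality for the integral of an increasing function times a decreasing one. Interpolation gives $n\|q\|\le c\|h\|$ for all $p$. Finally, the identity
$$
\p_i=\vi^2\p_i+x_i\CR+\sum_{j\ne i}x_jD_{j,i}
$$
and \eqref{BernB} give $\|\p_iq\|\le\|h\|+cn\|q\|$. This proves \eqref{res}.

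Let $T=\prod_{j=0}^{r-1}(\CR+n-j)$. Iterating \eqref{res}, with the relation $(\CR+a)\p_i=\p_i(\CR+a-1)$, yields
\begin{equation}\label{T}
\|\p^\alpha q\|\le cn^{|\alpha|-r}\|Tq\|,\qquad q\in\Pi_{2n}^d,\quad|\alpha|\le r.
\end{equation}
Put $\CE=\max_{|\beta|=r}E_{n-r}(\p^\beta f)$. The case $r=1$ of \eqref{main} gives $E_N(h)\le cN^{-1}\max_iE_{N-1}(\p_ih)$. By iteration, $E_{n-|\alpha|}(\p^\alpha f)\le cn^{|\alpha|-r}\CE$. For $g=V_n^\lambda f\in\Pi_{2n}^d$, \eqref{lin1} then gives
$$
\|\p^\alpha(f-g)\|+E_{n-|\alpha|}(\p^\alpha g)\le cn^{|\alpha|-r}\CE,\qquad|\alpha|\le r.
$$
Since $T=\sum_{|\alpha|\le r}c_\alpha x^\alpha\p^\alpha$ with $|c_\alpha|\le cn^{r-|\alpha|}$, we obtain $E_n(Tg)\le c\,\CE$. As $T$ maps $\Pi_n^d$ onto itself, there is $P\in\Pi_n^d$ with $\|T(g-P)\|\le c\,\CE$. Apply \eqref{T} to $q=g-P$. The lower bound in the last assertion is trivial.
\end{proof}

This theorem reduces the problem in \cite{X14}, for $W_\mu$ on the ball, to approximation in $L^p(W_\mu)$. For the constant weight and $1<p<\infty$ it sharpens the order estimate of \cite{LX}. In that case, polynomial preserving integral operators as in \cite{CM} offer another route to the equivalence.

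We turn to the question of Dai and Xu. The operator $(\vi\p_i)^r$ maps $\Pi_n^d$ into $\Pi_n^d$ for even $r$, and into $\vi\Pi_{n-1}^d$ for odd $r$. Let $E_n^*(\cdot)_{p,\mu}$ denote the distance to $\Pi_n^d$ or to $\vi\Pi_{n-1}^d$, accordingly. The inequality to be decided is
\begin{equation}\label{Q}
E_n(f)_{p,\mu}\le cn^{-r}\Big[\max_{i<j}E_n(D_{i,j}^rf)_{p,\mu}+\max_iE_n^*((\vi\p_i)^rf)_{p,\mu}\Big]
\end{equation}
for all $f\in C^r(\BB^d)$ and $n\ge r$. For odd $r$, \cite[Corollary 5.5]{DX11} must be read with $E_n^*$ as well. Indeed, $f=\vi^{2r+1}$ is radial and not a polynomial, whereas $(\vi\p_i)^rf$ is a polynomial.

\begin{lem}\label{lem:odd}
Let $r$ be odd and $p<\infty$. Suppose that $\gamma<2$, or that $p=1$ and $\gamma=2$. For $1\le i\le d$ and $t\ge1$, every $g\in C^r(\BB^d)$ can be written as $G+H$ with
$$
\|H\|_{p,\mu}+t^{-r-1}\|\vi^{r+1}\p_i^{r+1}G\|_{p,\mu}\le ct^{-r}\|(\vi\p_i)^rg\|_{p,\mu}.
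$$
\end{lem}

\begin{proof}
On a chord parallel to the $x_i$ axis, write $x_i=R\cos\theta$ and $\vi=R\sin\theta$. Then $\vi\p_i=-\p_\theta$, and $W_\mu\,dx_i$ is a multiple of $w\,d\theta$ with $w=\sin^{2\mu}\theta$. It suffices to prove the estimate on each chord.

There $g$ is an even periodic function of $\theta$, and $\Theta=\p_\theta^rg$ is odd. Write $g=g_0+\sum_{N=1,2,4,\dots}g_N$, where $g_0$ is the mean and $\wh g_N(l)=\psi(|l|/N)\wh g(l)$. Then
$$
N^rg_N(\theta)=\int_0^\pi[k_N(\theta-\tau)-k_N(\theta+\tau)]\,\Theta(\tau)\,d\tau,
$$
where $2\pi k_N(\tau)=\sum_{l\ne0}\psi(|l|/N)(\ii l/N)^{-r}e^{\ii l\tau}$. Summation by parts gives $|k_N|+N^{-1}|k_N'|\le c_\ell N(1+N|\tau|)^{-\ell}$ on $[-\pi,\pi]$, for every $\ell$. So for $\theta,\tau\in[0,\pi]$ the bracket is at most
$$
c_\ell N(1+N|\theta-\tau|)^{-\ell}\min\{1,N\sin\tau\}.
$$
Divide $[0,\pi]$ into consecutive equal intervals $I_1,\dots,I_N$. H\"older's inequality gives
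$$
N\int_{I_a}\min\{1,N\sin\tau\}|\Theta|\,d\tau\le c\,w(I_a)^{-1/p}\|\Theta\|_{L^p(I_a,w)}.
$$
On the inner intervals this holds because $w$ is comparable to a constant. On the end intervals it requires $\tau^{1-2\mu/p}\in L^{p'}(0,1)$, which is exactly the hypothesis on $\gamma$.

Since $w(I_b)\le c(1+|a-b|)^{2|\mu|}w(I_a)$, Young's inequality for sequences gives $\|g_N\|_{L^p(w)}\le cN^{-r}\|\Theta\|_{L^p(w)}$. Take $H=\sum_{N>t}g_N$ and $G=g-H$. Each $g_N$ is a polynomial of degree at most $2N$ in $x_i$, so \eqref{BernB} in one variable gives the estimate for $G$.
\end{proof}

\begin{thm}\label{thm:Q}
Let $\kappa=1$ for even $r$ and $\kappa=2$ for odd $r$. The inequality \eqref{Q} holds if and only if
$$
r=1,\qquad\text{or}\qquad\frac{2\mu+1}{p}<\kappa,\qquad\text{or}\qquad p=1\ \text{and}\ 2\mu+1=\kappa.
$$
In all other cases it fails even with $E_{2n}(f)_{p,\mu}$ on the left.
\end{thm}

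\begin{proof}
\emph{Sufficiency.} For $r=1$, \eqref{Q} is \eqref{main}. Suppose next that $\gamma<1$, or that $p=\gamma=1$, and lift with $m=1$. The function $D_{d+1,i}^rF$ equals $(\vi\p_i)^rf$ on the upper hemisphere and has parity $(-1)^r$ in $x_{d+1}$. The elements of $\Pi_n(\SS^d)$ of that parity restrict to the space that defines $E_n^*$. So \eqref{Q} follows from Corollary \ref{cor:S} and Lemma \ref{lem:lift}.

The remaining cases satisfy the hypotheses of Lemma \ref{lem:odd}. Every $Q\in\vi\Pi_{n-1}^d$ extends to a polynomial on $\SS^d$ that is odd in $x_{d+1}$. This polynomial has mean zero over rotations in the $(x_i,x_{d+1})$ plane, so it is the image under $D_{d+1,i}^r$ of an even element of $\Pi_n(\SS^d)$. Hence there is $P_i\in\Pi_n^d$ with
$$
\|(\vi\p_i)^r(f-P_i)\|_{p,\mu}=\CE_i:=E_n^*((\vi\p_i)^rf)_{p,\mu}.
$$
Take $m>\gamma+r+1$, and use \eqref{rep} for the system \eqref{sys} built from $D_{i,j}^r$ and $q_i=\xi_i^{r+1}$. Its null space has degree at most $r$. The terms with $D_{i,j}^r$ and $D_{d+a,d+b}^r$ are treated as in Theorem \ref{thm:B}.

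For $A_k=Z_i^{r+1}$, choose $Q_k=A_kP_i$, identifying functions with their lifts. For each $t=t_j$, split $f-P_i=G+H$ by Lemma \ref{lem:odd}. Since $B_k\in\Psi^{-r-1}$ and $B_kA_k\in\Psi^0$, Lemmas \ref{lem:block} and \ref{lem:remov} give
$$
\|\psi_tB_kA_k(f-P_i)\|_X\le ct^{-r-1}\|\vi^{r+1}\p_i^{r+1}G\|_{p,\mu}+c\|H\|_{p,\mu}\le ct^{-r}\CE_i.
$$
Summing over $j$ proves \eqref{Q}.

\emph{Necessity.} Let $r\ge2$, and suppose that $\gamma>\kappa$, or that $\gamma=\kappa$ and $p>1$. In particular $p<\infty$. Assume \eqref{Q} with $E_{2n}$ on the left. Let $k=r-\kappa$, an odd positive integer, and let $f=\vi^k$.

We first show that the assumed inequality applies to $f$. The functions $f_\delta=f\chi(\vi/\delta)$ are smooth and radial, and they tend to $f$ uniformly. Since $(\vi\p_i)\vi=-x_i$ and $(\vi\p_i)x_i=\vi$,
$$
|(\vi\p_i)^r(f-f_\delta)|\le c\delta^{-\kappa}\mathbf 1_{\{\delta<\vi\le2\delta\}}+c\mathbf 1_{\{\vi\le\delta\}}.
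$$
Also $\|\mathbf 1_{\{\vi\le2\delta\}}\|_{p,\mu}\le c\delta^\gamma$. Let $g_J$ be the average of $f_{2^{-j}}$ over $J<j\le2J$. The sets $\{2^{-j}<\vi\le2^{1-j}\}$ are disjoint, so
$$
\|(\vi\p_i)^r(f-g_J)\|_{p,\mu}\le cJ^{1/p-1}2^{-J(\gamma-\kappa)}+c2^{-J\gamma}\to0.
$$
Passing to the limit gives $E_{2n}(f)_{p,\mu}\le cn^{-r}\max_iE_n^*((\vi\p_i)^rf)_{p,\mu}$.

There is a polynomial $R$ such that $(\vi\p_i)^rf=\vi R$ if $r$ is even, and $(\vi\p_i)^rf=R$ if $r$ is odd. The quantity $E_n^*$ is then $E_n(\vi R)_{p,\mu}$ or $E_{n-1}(R/\vi)_{p,\mu+p/2}$, respectively. We estimate it by \eqref{main} of order $\lceil\gamma\rceil+1-\kappa\ge1$. In both cases the derivatives involved, multiplied by their powers of $\vi$, are $O(\vi^{1-\lceil\gamma\rceil})$ and so lie in $L^p(W_\mu)$. Thus $E_n^*\le cn^{\kappa-1-\lceil\gamma\rceil}$, and
$$
E_{2n}(f)_{p,\mu}\le cn^{-s-1},\qquad s=k+\lceil\gamma\rceil.
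$$
Applying \eqref{BernB} to the differences of the best approximations of degrees $2^j$, we get $\vi^s\p_1^sf\in L^p(W_\mu)$. But $k$ is odd, so $|\vi^s\p_1^sf|\sim\vi^{-\lceil\gamma\rceil}$ near $(1,0,\dots,0)$. This is a contradiction.
\end{proof}

For the constant weight, \eqref{Q} therefore holds for all $p$ when $r$ is odd, and exactly for $p>2$ when $r$ is even. When \eqref{Q} fails, \eqref{main} and Proposition \ref{prop:comp} show that the last term of \eqref{oldB} cannot be bounded by $c\max_iE_n^*((\vi\p_i)^rf)_{p,\mu}$.

One may hope to combine Theorems \ref{thm:B} and \ref{thm:lin}, that is, to find $P$ of degree $n$ with
\begin{equation}\label{hope}
\|D_{i,j}^r(f-P)\|\le cE_n(D_{i,j}^rf)\qquad\text{for each }i<j.
\end{equation}
For $p=2$ the orthogonal projection does this. The following example, in the spirit of de Leeuw and Mirkil \cite{LM}, shows that \eqref{hope} is false for $p=\infty$ and $d\ge6$, on both $\sph$ and $\BB^d$, for every $r$. We have not decided \eqref{hope} for the other values of $p$ and $d$.

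\medskip\noindent{\it Example.}
All norms are uniform norms. Write $z_j=x_{2j-1}+\ii x_{2j}=|z_j|e^{\ii\theta_j}$ for $j=1,2,3$, and $z'=(z_1,z_2)$. Then $D_{1,2}=\p_{\theta_1}$ and $D_{3,4}=\p_{\theta_2}$. Fix $\phi\in C_c^\infty(\mathbb C^2)$ that depends only on $|w_1|,|w_2|$, vanishes near $w_1w_2=0$, and satisfies $0\le\phi\le1=\phi(1,1)$. For $\nu\in\mathbb Z^3$ and $n>r$, define the $C^r$ function
$$
e_\nu=\Omega\,e^{\ii(\nu\cdot\theta+n\theta_3)},\qquad\Omega=|z_3|^ne^{n\|z'\|^2/2}\phi(\sqrt n\,z').
$$
Since $|z_3|^2\le1-\|z'\|^2$, we have $|z_3|^ne^{n\|z'\|^2/2}\le1$, and so $0\le\Omega\le1$.

Fix an integer $K\ge2$. Given $\nu_1,\nu_2$, the density of Hermite functions provides a polynomial $\Phi$ on $\RR^4$, of some degree $M(\nu_1,\nu_2)$, such that
$$
\big|\phi(w)e^{\ii(\nu_1\arg w_1+\nu_2\arg w_2)}-\Phi(w)e^{-\|w\|^2/2}\big|\le\frac1{2K}\quad\text{on }\mathbb C^2.
$$
Let $\nu_3\le-M$ and let $n$ be large. Then $z_3^{n+\nu_3}\Phi(\sqrt n\,z')\in\Pi_n^d$. With $s=|z_3|$, it differs from $e_\nu$ by at most
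$$
\frac1{2K}+C_\nu s^{n+\nu_3}(1-s)(1+n(1-s))^M=\frac1{2K}+O(n^{-1}).
$$
Hence
\begin{equation}\label{inside}
E_n(e_\nu)\le1/K\qquad\text{if }\nu_3\le-M(\nu_1,\nu_2)\text{ and }n\text{ is large}.
\end{equation}

Let $\xi_k=(a_k,0,0)$ and $\zeta_k=(0,b_k,-c_k)$, $1\le k\le K$, with positive integers to be chosen. Let $\Gamma$ be the set of sums $\nu=\sum_k(s_k\xi_k+t_k\zeta_k)$ with integers $|s_k|,|t_k|\le2K$. Say that $\nu$ has type I if the last nonzero entry of $s_1,t_1,\dots,s_K,t_K$ is some $s_k$, and type II otherwise. Choose $a_1,b_1,c_1,a_2,\dots$ successively, each so large that these representations are unique and:
\begin{itemize}
\item $|\nu_1|>|\nu_3|$ and $|\nu_1|\ge K|\nu_2|$ for $\nu$ of type I;
\item $|\nu_1|\le(4K+1)^{-2K}|\nu_2|$ for $\nu$ of type II;
\item $c_k\ge M(\nu_1,\nu_2)$ for all $\nu\in\Gamma$ with $s_j=t_j=0$ for $j>k$.
\end{itemize}
Put $Y_k=e^{\ii\xi_k\cdot\theta}$, $Y_k'=e^{\ii\zeta_k\cdot\theta}$, $G_k=\prod_{j<k}(Y_j+Y_j')/2$, and
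$$
h_1=\sum_{k=1}^KY_kG_k,\qquad h_2=\sum_{k=1}^KY_k'G_k.
$$
Each of $h_1,h_2$ has nonnegative coefficients with sum $K$. The frequencies of $h_1$ have type I, and those of $h_2$ satisfy the condition in \eqref{inside}. Since $|(Y_k-Y_k')G_k|^2=4(|G_k|^2-|G_{k+1}|^2)$, the Cauchy--Schwarz inequality gives $|h_1-h_2|\le2\sqrt K$.

Let $f=\sum_\nu\wh h_1(\nu)(\ii\nu_1)^{-r}e_\nu$. Then $D_{1,2}^rf=\Omega e^{\ii n\theta_3}h_1$ and $\|D_{3,4}^rf\|\le1$. Writing $h_1=(h_1-h_2)+h_2$ and using \eqref{inside}, we obtain, for large $n$,
\begin{equation}\label{upper}
E_n(D_{1,2}^rf)+E_n(D_{3,4}^rf)\le2\sqrt K+2.
\end{equation}

Now let $P\in\Pi_n^d$. Let $U(\theta)$ be the restriction of $e^{-\ii n\theta_3}(f-P)$ to the torus in $\sph$ given by $|z_1|^2=|z_2|^2=1/n$ and $|z_3|^2=1-2/n$. On this torus $\Omega$ is a constant, at least $1/2$ for large $n$. The frequencies contributed by $P$ satisfy $|\nu_1|+|n+\nu_3|\le n$, so none has type I.

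Let $\mathcal F$ be the Fej\'er kernel of degree $2K$, and form the Riesz product $S=\prod_k\mathcal F(\xi_k\cdot\theta)\mathcal F(\zeta_k\cdot\theta)$. It is nonnegative and even, and it has mean one and spectrum $\Gamma$. On the spectrum of $h_1$ we have $\wh S\ge(1-\frac1{2K+1})^K\ge\frac12$. The mean of $S\,\p_{\theta_1}^rU$ is
$$
\sum_{\nu\in\Gamma}\wh S(\nu)(\ii\nu_1)^r\wh U(\nu),
$$
and its modulus is at most $\|D_{1,2}^r(f-P)\|$. The terms of type I add up to at least $K/4$. There are at most $(4K+1)^{2K}$ terms of type II, and each has modulus at most $(4K+1)^{-2K}\|D_{3,4}^r(f-P)\|$. Therefore
$$
\|D_{1,2}^r(f-P)\|+\|D_{3,4}^r(f-P)\|\ge K/4.
$$
Since $K$ is arbitrary, this and \eqref{upper} disprove \eqref{hope}.

\begin{thebibliography}{99}

\bibitem{CM} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010), 297--320.

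\bibitem{CF} J. Czipszer and G. Freud, Sur l'approximation d'une fonction p\'eriodique et de ses d\'eriv\'ees successives par un polyn\^ome trigonom\'etrique et par ses d\'eriv\'ees successives, Acta Math. 99 (1958), 33--51.

\bibitem{DX10} F. Dai and Y. Xu, Moduli of smoothness and approximation on the unit sphere and the unit ball, Adv. Math. 224 (2010), 1233--1310.

\bibitem{DX11} F. Dai and Y. Xu, Polynomial approximation in Sobolev spaces on the unit sphere and the unit ball, J. Approx. Theory 163 (2011), 1400--1418; arXiv:1011.2819.

\bibitem{DXb} F. Dai and Y. Xu, Approximation Theory and Harmonic Analysis on Spheres and Balls, Springer, New York, 2013.

\bibitem{F} L. E. Figueroa, Weighted Sobolev orthogonal polynomials and approximation in the ball, arXiv:2308.05469.

\bibitem{LM} K. de Leeuw and H. Mirkil, A priori estimates for differential operators in $L_\infty$ norm, Illinois J. Math. 8 (1964), 112--124.

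\bibitem{LX} H. Li and Y. Xu, Spectral approximation on the unit ball, SIAM J. Numer. Anal. 52 (2014), 2647--2675.

\bibitem{PX} M. A. Pi\~nar and Y. Xu, Best polynomial approximation on the unit ball, IMA J. Numer. Anal. 38 (2018), 1209--1228.

\bibitem{S} R. S. Strichartz, A functional calculus for elliptic pseudo-differential operators, Amer. J. Math. 94 (1972), 711--722.

\bibitem{T} M. E. Taylor, Pseudodifferential Operators, Princeton University Press, 1981.

\bibitem{X14} Y. Xu, Best polynomial approximation on the unit sphere and the unit ball, arXiv:1402.5671.

\bibitem{X18} Y. Xu, Approximation by polynomials in Sobolev spaces with Jacobi weight, arXiv:1608.04114.

\end{thebibliography}

\end{document}
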